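# Minimal Heating During Ramps Across the Mott-Superfluid Phase Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the energy left in a Bose lattice gas by a ramp of duration $\tau_r$ from the Mott to the superfluid regime. We treat the interacting doublon-holon model with no mean-field approximation, and allow ramps of any shape. In any dimension and at any integer filling, the final energy density is at least of order $\rho_s/(J\tau_r)^2$, where $\rho_s$ is the superfluid stiffness. In the large-filling limit, in two or more dimensions, we prove a stronger bound of order $J\ln(J\tau_r)/(J\tau_r)^2$. It is unconditional for an explicit range of couplings, and we give a case in which it is attained. Our main tool is an infrared bound valid in every quantum state. We also show that inelastic light scattering sets an energy floor that no ramp can avoid.

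## I. Introduction

Slow ramps are the standard way to prepare ordered states of cold atoms, and the Mott-superfluid transition [1] is their best-studied example [2,3]. A ramp of finite duration leaves the gas excited, and optimal control can reduce this heating [4]. In this paper, we ask how far it can be reduced. We show that locality and number conservation set a limit, and we find how it scales with the ramp time $\tau_r$.

Earlier calculations address particular ramps. Yanay and Mueller [5] obtained the coherence and final energy density of an exponential ramp from a mean-field closure of the doublon-holon model [6]. They found that the energy varies only weakly once $J\tau_r\gtrsim1$. Other approaches include Kibble-Zurek scaling [7,8], the truncated Wigner approximation [9] and tensor networks [10]. For optimized passage through a generic critical point, scaling theory predicts an excitation density $(\ln\tau_r/\tau_r)^{d/z}$ in $d$ dimensions [11]. The Mott transition has $z=1$.

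Rigorous results are fewer. Lieb-Robinson bounds [12] limit the range of correlations [13]. They do not by themselves limit the energy, since a gapless system can lose long-range order at arbitrarily small cost per site. Energy bounds are known for circuits with a discrete Ising symmetry [14,15]. Infrared bounds control continuous symmetry breaking, but they concern thermal states and ground states [16,17].

Here, we first adapt the boundary-condition argument of Mbeng, Fazio and Santoro [14] to a superfluid. This gives a $\tau_r^{-2}$ bound for the model of Ref. [5]. We then extend the infrared bound to arbitrary states, and use it to prove our main result, the $\tau_r^{-2}\ln\tau_r$ bound of Eq. (11).

## II. Model

We consider a periodic cubic lattice of $N_s=L^d$ sites, with $L$ even and unit lattice constant, at integer filling $\bar n$. We restrict the number fluctuation $q_i=n_i-\bar n$ to $|q_i|\le M\le\bar n$. The Hamiltonian is

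$$
H=K+UD,\qquad K=-J\sum_{\langle ij\rangle}\big(b_i^\dagger b_j+b_j^\dagger b_i\big),\qquad D=\tfrac12\sum_iq_i^2, \tag{1}
$$

where $b=\sum_{q=1-M}^{M}\sqrt{1+q/\bar n}\,|q-1\rangle\langle q|$, the hopping $J>0$ includes a factor $\bar n$, and $U\ge0$. For $M=1$ this is the hard-core doublon-holon model, studied in Ref. [5] at $\bar n=1$.

As $\bar n\to\infty$ the square root becomes one. We call this limit the *symmetric model*. In it we also allow $M=\infty$, which is the quantum rotor model of the untruncated gas.

The excess energy density of a state is

$$
\mathcal U=\big(\langle H\rangle-E_0\big)/N_s, \tag{2}
$$

where $E_0$ is the ground-state energy at $\sum_iq_i=0$. We write $e_0=\lim_{L\to\infty}E_0/N_s<0$, and abbreviate $N_s^{-1}\sum_k$ by $\int_k$.

## III. Low-Energy States

A superfluid is defined by its stiffness [18]. If $E_L^\pi$ is the ground-state energy with antiperiodic boundary conditions in every direction, we take

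$$
\rho_s=\liminf_{L\to\infty}\frac{2L^2}{d\pi^2}\left(\frac{E_L^\pi}{L^d}-e_0\right). \tag{3}
$$

This corresponds to a phase-gradient energy $\frac12\rho_s|\nabla\theta|^2$. In one dimension the definition includes the finite-size Casimir term.

For the rest of this section we take the symmetric model with $d\ge2$. We write $b_i=X_i-iY_i$ with $X_i,Y_i$ Hermitian, and define $S_k=\langle X_k^\dagger X_k+Y_k^\dagger Y_k\rangle$ using unitary Fourier transforms. Up to an additive constant, $S_k$ is the momentum distribution symmetrized in $\pm k$. It obeys $\int_kS_k\le1$.

We show in the Appendix that every state, pure or mixed, satisfies

$$
\mathcal U\ \ge\ \frac J2\int_{k\ne0}\varepsilon_k\frac{(S_k-S_k^0)_+^2}{S_k},\qquad S_k^0=\sqrt{\frac{c}{2J\varepsilon_k}}. \tag{4}
$$

Here $\varepsilon_k=2\sum_a(1-\cos k_a)$ and $x_+=\max(x,0)$. The constant is $c=\sqrt2\,dJ+U/2$ for $M=1$ and $c=U$ for $M=\infty$. At $\mathcal U=0$ we recover a ground-state infrared bound [17], $S_k\le S_k^0$. Away from equilibrium, each mode occupied beyond this level carries an energy cost, and the costs add.

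We define the condensate density as the amount common to all states of vanishing excess energy density,

$$
n_0=\lim_{\kappa\to0}\lim_{\delta\to0}\ \inf\Big\{\int_{|k|\le\kappa}S_k\ :\ L\ge1/\delta,\ \mathcal U\le\delta J\Big\}. \tag{5}
$$

Both limits are monotone. For $M=1$ and $M=\infty$ we prove

$$
n_0>0.03\qquad\text{for}\quad U\le dJ. \tag{6}
$$

This range includes the final coupling $U=2J$ of Ref. [5].

Equation (4) also bounds the coherence. Let $m_\ell$ be the mean of $\langle X_iX_j+Y_iY_j\rangle$ over all $i,j$ in a cube of side $\ell$, averaged over the position of the cube. Then

$$
m_\ell\ \ge\ n_0-\frac{\ell^2\,\mathcal U}{6J}-o(1), \tag{7}
$$

where the last term vanishes, uniformly in $\ell$, as $L\to\infty$ and $\mathcal U\to0$. However a low-energy state was prepared, it retains half of the condensate out to a distance $\sqrt{3n_0J/\mathcal U}$.

## IV. Interaction Ramps

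We begin in the Mott state $|0\rangle$, with all $q_i=0$, and evolve for a time $\tau_r$ under

$$
H(t)=\sum_Zh_Z(t)+\sum_iV_i(q_i,t). \tag{8}
$$

Each $h_Z$ acts on a set $Z$ of diameter at most $r_0$, conserves particle number, and has norm at most $g$. The on-site terms $V_i$ are arbitrary. This includes Eq. (1) with any $U(t)$, as well as pulse sequences and local counterdiabatic driving. We call a ramp *uniform* if it is translation invariant. We evaluate $\mathcal U$, $\rho_s$ and $n_0$ at the final coupling $U_f$, and take $L\to\infty$ at fixed $\tau_r$.

We use the Lieb-Robinson bound in the following form [12]. There is a velocity $v$, depending only on $g$, $r_0$ and $d$, that defines a causal radius

$$
R=v\tau_r+\sqrt{v\tau_r}. \tag{9}
$$

Let $O$ be a bounded operator on $n$ sites. Deleting all $h_Z$ farther than $R$ from these sites changes its time evolution by at most $n\|O\|\,O(R^{-\infty})$ in norm, where $O(R^{-\infty})$ decays faster than any power. For nearest-neighbor terms we may take $v=8edg$. Interaction ramps have $g\le2J$, both at $\bar n=1$ and in the symmetric model.

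For finite $M$, the bounds of Sec. V also hold if we start from the ground state at a large but finite $U_i$. We require that it stay unique and uniformly gapped, at a suitable chemical potential, as the hopping is turned off. Switching the hopping on smoothly over a time $\tau'$ then reproduces $\langle O\rangle$ to within $C_mn^2\|O\|(J\tau')^{-m}$ for every $m$ [19]. We prepend such a stage with $J\tau'=\sqrt{J\tau_r}$. This changes $\mathcal U$ by $O(R^{-\infty})$ and the duration by a vanishing fraction.

## V. Final Energy Density

We first take finite $M$, any $\bar n$ and $d$, and a uniform ramp. As in Ref. [14], we run the same ramp on a smaller lattice, of side $L'=2R+O(r_0)$, with antiperiodic boundary conditions.

The causal region of each term of $H$ does not wrap around this lattice. Within that region the boundary condition is removed by a gauge transformation, a product of factors $e^{i\pi q_i}$, which leaves $|0\rangle$ unchanged. The final energy per site therefore equals that of the infinite system, up to $O(R^{-\infty})$. By the variational principle it is at least $E^\pi_{L'}/L'^d$. Hence

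$$
\mathcal U\ \ge\ \frac{d\pi^2}{8}\,\frac{\rho_s-o(1)}{(v\tau_r)^2}\qquad(\tau_r\to\infty). \tag{10}
$$

In the model of Ref. [5], no choice of $U(t)$ ending in a superfluid makes the energy fall faster than $\tau_r^{-2}$.

Our main result applies to the symmetric model with $d\ge2$ and any $U_f$ for which $n_0>0$. *Every ramp of the form (8), uniform or not, leaves*

$$
\mathcal U\ \ge\ C_0\,n_0J\,\frac{\ln(v\tau_r)}{(v\tau_r)^2} \tag{11}
$$

*once $\tau_r$ exceeds a threshold that depends only on the model, $g$ and $r_0$.* Here $C_0$ is a numerical constant. We have not optimized it, and the proof gives $C_0=10^{-8}$. By Eq. (6), the result requires no assumption about the final phase when $U_f\le dJ$ and $M=1$ or $\infty$.

The logarithm is the energy of vortices. That causality produces vortices is the insight of Kibble and Zurek [7]. The difficulty is to show that their energy survives quantum fluctuations, whose zero-point energy is larger by a factor of almost $R^2$. Equation (4) resolves this, because it measures the gradient energy from the exact ground state.

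The dependence on $\tau_r$ in Eq. (11) cannot be improved in general. For the rotor model at $U_f=0$, we construct a ramp with $g=J$ and fixed $r_0$ for which

$$
\mathcal U\ \le\ C_d\,J\,\frac{\ln(J\tau_r)}{(J\tau_r)^2}. \tag{12}
$$

The exponent is independent of dimension. One excitation of bounded energy per causal volume would give $\mathcal U\sim\tau_r^{-d}$, which Eq. (11) excludes for all $d\ge2$. In three dimensions, the energy also cannot follow the optimized scaling $(\ln\tau_r/\tau_r)^3$ of Ref. [11].

## VI. Decoherence

We describe in-band light scattering at a rate $\gamma$ by [5,20]

$$
\dot\rho=-i[H(t),\rho]-\gamma\mathcal L\rho,\qquad \mathcal L=\tfrac12\sum_i[q_i,[q_i,\,\cdot\,]]. \tag{13}
$$

This is the average of unitary evolutions with independent white-noise potentials on the sites, which can be absorbed into $V_i$. Equation (11) holds for each realization of the noise. Equation (10) holds on average, since the noise distribution is uniform. Both allow a time-dependent $\gamma$.

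Scattering also adds energy that cannot be removed. For finite $M$ and constant $\gamma$, there is a time $t_0>0$, independent of $\gamma$ and of the ramp shape, such that for $\tau_r\ge t_0$

$$
\mathcal U\ \ge\ e^{-\gamma t_0}\,\mathcal U_{\min}+\tfrac12|e_0|\big(1-e^{-\gamma t_0}\big). \tag{14}
$$

Here $\mathcal U_{\min}$ is the right-hand side of Eq. (10) or (11) where these apply, and zero otherwise. Weak scattering thus leaves an energy density of at least order $\gamma$.

For the ramp $U=U_i(U_f/U_i)^{t/\tau_r}$ of Ref. [5] there is an exact break-even time. Since $\mathcal LH=K$, the energy $E=\langle H(t)\rangle$ obeys $\dot E=-\gamma E+(\dot U+\gamma U)\langle D\rangle$, so that

$$
E(\tau_r)=e^{-\gamma\tau_r}E(0)+\Big[\gamma-\frac{\ln(U_i/U_f)}{\tau_r}\Big]\int_0^{\tau_r}e^{-\gamma(\tau_r-t)}\,U\langle D\rangle\,dt. \tag{15}
$$

The integral is positive. Starting from $|0\rangle$ we have $E(0)=0$, and a sudden quench also ends at $E=0$. The ramp therefore improves on a sudden quench if and only if $\gamma\tau_r<\ln(U_i/U_f)$. This holds in any dimension, and for the untruncated Bose-Hubbard model as well.

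## VII. Outlook

We have found limits on the preparation of a lattice superfluid that no shaping of a local, number-conserving ramp can overcome. They describe long ramps, and their constants are too weak to compete with numerical work at $J\tau_r\sim1$.

Several questions remain. At finite filling we take $\rho_s>0$ as the definition of the superfluid rather than proving it, and we do not obtain the logarithm. There we also need the occupation cutoff, since the general light cone for unbounded bosons is not linear [21]. Finally, Eq. (12) uses an engineered ramp at $U_f=0$. We do not know whether Eq. (11) can be attained at $U_f>0$, or by varying $U(t)$ alone.

## Appendix: Detailed Derivation of the Bounds

Sections 1–6 concern the symmetric model with $d\ge2$. We represent $|q\rangle$ by the wave function $e^{iq\theta}$. Then $X$ and $Y$ are $\cos\theta$ and $\sin\theta$, projected onto $|q|\le M$. Constants $C$ may depend on $d$, $M$, $U_f/J$, $n_0$ and $r_0$.

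### 1. Infrared Bound for Arbitrary States

Our starting point is Gaussian domination [16,17]: for all real $f_i$,

$$
H-2J\sum_{\langle ij\rangle}(f_i-f_j)(X_i-X_j)+J\sum_{\langle ij\rangle}(f_i-f_j)^2\ \ge\ E_0. \tag{A1}
$$

We recall the proof of Ref. [17]. Up to on-site terms, $H$ is $J\sum[(X_i-X_j)^2+(Y_i-Y_j)^2]$, and all operators are real in the basis $1,\cos q\theta,\sin q\theta$. Let $E(f)$ be the lowest energy after each $X_i-X_j$ is shifted by a bond field $f_{ij}$. Cut the lattice into mirror halves and write the ground state as a real matrix $\psi$.

The trial states $(\psi\psi^T)^{1/2}$ and $(\psi^T\psi)^{1/2}$, with the Schwarz inequality, give $2E(f)\ge E(f^L)+E(f^R)$. Here $f^{L,R}$ are the mirror-symmetric extensions of the two halves of $f$, and they vanish on the cut. A minimizer of $E(f)$ with the most zero bonds must then be $f=0$. At $f=0$ the trial states overlap the identity matrix, which has $\sum q_i=0$, so $E(0)=E_0$. The rotor case follows as $M\to\infty$.

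In a number-conserving state $\langle X_i\rangle=0$, and the expectation of Eq. (A1) is trivial. We therefore measure $X$ weakly and let $f$ depend on the outcome.

Attach to each site a pointer with position $y_i$ and momentum $p_i$. Prepare the pointers in a real, centered Gaussian wave function with $\langle|y_k|^2\rangle=s_k=s_{-k}$ and $\langle|p_k|^2\rangle=1/(4s_k)$. Equation (A1) remains an operator inequality for $f_k=\chi_ky_k$, with $\chi_k$ real and even. We conjugate it by $e^{iA}$, where $A=\sum_ip_iX_i$. This sends $y_i\to y_i+X_i$ and leaves $X_i$ fixed, while

$$
e^{iA}He^{-iA}=H+i[A,H]-\int_0^1(1-x)\,e^{ixA}[A,[A,H]]e^{-ixA}dx .
$$

The linear term has zero mean. By locality, for fixed $p$ we have $\|[A,[A,H]]\|\le c\sum_ip_i^2$ with $c$ independent of $L$. Writing $S_k^X=\langle X_k^\dagger X_k\rangle$, we find

$$
\mathcal U\ge\int_k\Big\{J\varepsilon_k\big[(2\chi_k-\chi_k^2)S^X_k-\chi_k^2s_k\big]-\frac{c}{8s_k}\Big\}.
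$$

We choose $\chi_k=S_k^X/(S_k^X+s_k)$ and optimize each $s_k$, using

$$
\sup_{s>0}\Big[\frac{J\varepsilon_k(S_k^X)^2}{S_k^X+s}-\frac c{8s}\Big]=J\varepsilon_k\frac{(S_k^X-S_k^0/2)_+^2}{S_k^X}.
$$

The same bound holds for $Y$. The right-hand side is convex in $S_k^X$, so averaging the two bounds gives Eq. (4).

It remains to evaluate $c$. For the rotor, $[A,[A,H]]=-U\sum_ip_i^2\sin^2\theta_i$, so $c=U$. For $M=1$, $(\sqrt2X,\sqrt2Y,q)$ are spin-1 matrices $(I^x,I^y,I^z)$, and

$$
-[A,[A,H]]=\frac J2\sum_{\langle ij\rangle}\big[(p_i^2+p_j^2)I_i^yI_j^y-2p_ip_jI_i^zI_j^z\big]+\frac U2\sum_ip_i^2\big[(I_i^y)^2-(I_i^z)^2\big].
$$

Since $\|I_i^yI_j^y+xI_i^zI_j^z\|=\sqrt{1+x^2}$, we may take $c=\sqrt2\,dJ+U/2$.

Because $(S-S^0)_+^2/S\ge(S-2S^0)_+$, Eq. (4) implies

$$
\int_kF_kS_k\le2\int_{k\ne0}F_kS_k^0+\frac{2r^2\,\mathcal U}{J}\qquad\text{whenever}\quad0\le F_k\le r^2\varepsilon_k. \tag{A2}
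$$

### 2. Condensate Density and Coherence

We have $m_\ell=\int_kw_k^\ell S_k$, where $w_k^\ell=|\ell^{-d}\sum_{j\in\text{cube}}e^{ik\cdot j}|^2$. The inequality $1-\cos nk\le n^2(1-\cos k)$ gives $1-w_k^\ell\le\ell^2\varepsilon_k/12$. We apply Eq. (A2) to $F_k=1-w_k^\ell$, restricted to $|k|\le\kappa$, and obtain

$$
m_\ell\ge\int_{|k|\le\kappa}S_k-C\kappa^{d-1}-\frac{\ell^2\mathcal U}{6J}.
$$

Together with Eq. (5), this proves Eq. (7).

For Eq. (6) we use the sum rule of Ref. [17]. Let $\lambda_k=d^{-1}\sum_a\cos k_a$ and $u=U/(8dJ)\le1/8$. Consider the product state with amplitude $\sqrt{(1+u)/2}$ on $q=0$ and $\sqrt{1-u}/2$ on each of $q=\pm1$. Its energy per site is $-dJ(1-u)^2$. Since $D\ge0$,

$$
\int_k\lambda_kS_k=-\frac{\langle K\rangle}{2dJN_s}\ge\frac{(1-u)^2}2-\frac{\mathcal U}{2dJ}.
$$

By Eq. (4) and the Schwarz inequality, $\int_{|k|>\kappa}(S_k-S_k^0)_+\to0$ as $\mathcal U\to0$. Therefore

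$$
n_0\ge\frac{(1-u)^2}{2}-\sqrt{\frac c{4dJ}}\;\mathcal I_d,\qquad \mathcal I_d=\int\frac{d^dk}{(2\pi)^d}\frac{(\lambda_k)_+}{\sqrt{1-\lambda_k}}.
$$

The integrand is convex in $\lambda_k$, and $\lambda_k$ is the average of its two-dimensional versions over pairs of axes. Thus $\mathcal I_d\le\mathcal I_2$.

In two dimensions $\lambda_k=\cos\frac{k_1+k_2}2\cos\frac{k_1-k_2}2$ is symmetrically distributed. The Wallis inequality $\Gamma(x+\frac12)/\Gamma(x+1)\le(x+\frac14)^{-1/2}$ bounds the mean of $|\lambda_k|^m$ by $2/[\pi(m+\frac12)]$. Expanding the square root,

$$
\mathcal I_2\le\frac1\pi\sum_{n\ge0}\binom{2n}{n}\frac{4^{-n}}{n+3/2}=\frac1\pi\int_0^1\sqrt{\frac x{1-x}}\,dx=\frac12 .
$$

Hence $n_0\ge\frac{49}{128}-\frac14\big(\sqrt2+\frac12\big)^{1/2}>0.03$.

### 3. Coarse-Grained Phase

We now prove Eq. (11). Since $n_0\le1$, we may assume $\mathcal U\le J\ln R/R^2$.

The final wave function defines a probability distribution for the phasors $\sigma_i=e^{i\theta_i}$. We average it over lattice translations and denote expectations by $\mathbb E$. For $i\ne j$, $\mathrm{Re}\,\mathbb E\,\sigma_i^*\sigma_j$ is the translation average of $\langle X_iX_j+Y_iY_j\rangle$. For real weights $a_j$, with $F_k=|\sum_ja_je^{ik\cdot j}|^2$, it follows that

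$$
\int_kF_kS_k\le\mathbb E\Big|\sum_ja_j\sigma_j\Big|^2\le\int_kF_k(S_k+1). \tag{A3}
$$

Let $\phi_\ell(i)$ be the mean of $\sigma$ over the cube of side $\ell$ with corner $i$. We fix $\ell=\lceil R^{4/5}\rceil$, restrict $\phi_\ell$ to a lattice plane, and interpolate it linearly on right triangles. After a uniformly random shift within a unit cell, this gives a stationary continuous field $\phi(x)$ on the plane.

*Gradient.* We have $\int_k\varepsilon_kw_k^\ell=2d\ell^{-d-1}$ and $\int_kw_k^\ell=\ell^{-d}$, so $\int_k\varepsilon_k^{1/2}w_k^\ell\le C\ell^{-5/2}$. Equations (A2) and (A3), with $F_k=\varepsilon_kw_k^\ell$, give

$$
\mathbb E|\nabla\phi|^2\le2\,\mathcal U/J+CR^{-2}. \tag{A4}
$$

*Amplitude.* Let $\mu=\sqrt{n_0}/6$. We claim that

$$
P\equiv\mathrm{Prob}\big(|\phi(x)|<3\mu\big)\le CR^{-1/5}. \tag{A5}
$$

Fix the shift within the unit cell, and suppose $P\ge R^{-1/5}$. Choose a cube $B$ of side $2\ell$, within $C\ell$ of $x$ but disjoint from the sites entering $\phi(x)$. Let $H_B$ be Eq. (1) on $B$ with periodic boundary conditions.

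Cutting and rejoining bonds changes the energy per site of any state, and of the ground state, by at most $CJ/\ell$. The reduced state on $B$ therefore has excess energy density at most $\mathcal U+CJ/\ell$ with respect to $H_B$.

This reduced state is a mixture $P\rho'+(1-P)\rho''$, where $\rho'$ is conditioned on $|\phi(x)|<3\mu$. Excess energies are nonnegative, so that of $\rho'$ is at most $CJR^{-3/5}$ per site. We apply Eq. (7) to $\rho'$, with cubes of side $a=\lceil R^{1/5}\rceil$. The correction is of order $a^2R^{-3/5}\to0$, and a vanishing fraction of these cubes wraps around $B$. The conditional mean of $|\phi_a(y)|^2$, averaged over the cubes inside $B$, is thus at least $n_0/2$.

By the triangle inequality, the same conditional mean of $|\phi_a(y)-\phi(x)|^2$ is at least $(\sqrt{n_0/2}-3\mu)^2\ge n_0/25$. Its unconditional mean is then at least $Pn_0/25$.

On the other hand, the weight $F_k$ of this difference obeys both $F_k\le C\ell^2\varepsilon_k$ and $F_k\le2w_k^a+2w_k^\ell$. Splitting the sum at $|k|=1/a$ gives $\int_{k\ne0}w_k^a\varepsilon_k^{-1/2}\le C/a$, and likewise for $\ell$. By Eqs. (A2) and (A3),

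$$
\mathbb E|\phi_a(y)-\phi(x)|^2\le C\big(\ell^2\mathcal U/J+1/a\big)\le CR^{-1/5}.
$$

This proves Eq. (A5).

*Cores.* Let $\eta(x)$ be $|\phi(x)|$ clipped to the interval $[\mu,3\mu]$. By the Schwarz inequality,

$$
\mathbb E|\nabla\eta|\le\big(P\,\mathbb E|\nabla\phi|^2\big)^{1/2}\le CR^{-11/10}\sqrt{\ln R}.
$$

Markov's inequality then gives two statements, each with probability $1-o(1)$.

(a) On any given circle of radius at most $20R$, $|\phi|\ge2\mu$ everywhere. Otherwise, either $|\phi|<3\mu$ at a marked point, or $\eta$ varies by at least $\mu$ along the circle.

(b) For some $t\in(\mu,2\mu)$, the level set $|\phi|=t$ has length at most $R^{19/20}$ within the disc $|x|\le20R$. This follows from the coarea formula, which bounds the integral of this length over $t$ by $\int|\nabla\eta|\,d^2x$.

### 4. Phase Winding

Fix the translation and shift, and take a circle $|x|=r$ with $10R\le r\le20R$. We show that $\phi$ winds around it with probability at least $1/25-o(1)$. This is a quantitative form of the argument of Ref. [7], which we obtain by flux threading [22].

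For each $x$, the condition $\phi(x)=0$ has codimension two in the phases. Hence $\phi$ almost surely has no zero on the circle. The total phase change is $\Theta=\sum_j\Delta_j$, where $\Delta_j$ is the change along an arc of length at most one. The $\Delta_j$ are commuting, number-conserving operators, each acting within $C\ell$ of its arc.

We delete all $h_Z$ farther than $2R$ from the circle, which changes the probability by $o(1)$. Let $W$ be the resulting evolution operator and $\delta=\mathrm{Prob}(\Theta\ne0)$. For real $s$, the unitary $T=W^\dagger e^{is\Theta}W$ obeys

$$
|\langle0|T|0\rangle|\ge1-2\delta,\qquad\big\|(T-1)|0\rangle\big\|\le2\sqrt\delta. \tag{A6}
$$

Let $G(\alpha)=\exp(i\alpha\sum_{x_2>0}q_i)$ rotate the phases in the upper half-space. We conjugate the $h_Z$ and $\Delta_j$ along the right half of the circle by $G(\alpha)$, and those along the left half by $G(\beta)$. This defines $W_{\alpha\beta}$, $\Theta_{\alpha\beta}$ and $T_{\alpha\beta}$. By number conservation, the only terms that change are those straddling $x_2=0$, near the points $x_\pm=(\pm r,0)$. Also $T_{\alpha\alpha}=GTG^\dagger$, so $\langle0|T_{\alpha\alpha}|0\rangle=\langle0|T|0\rangle$.

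The two twists act independently. With $Q=W_{\alpha\beta}W_{0\beta}^\dagger$, we have

$$
T_{\alpha\beta}T_{0\beta}^\dagger=W_{0\beta}^\dagger\big[Q^\dagger e^{is\Theta_{\alpha\beta}}Q\,e^{-is\Theta_{0\beta}}\big]W_{0\beta}.
$$

The unitary $Q$ is generated by the time-evolved changes of the terms near $x_+$. Up to $O(R^{-\infty})$, it is independent of $\beta$ and acts within $3R+O(r_0)$ of $x_+$. All $\Delta_j$ outside this region cancel in the bracket.

To the same accuracy, the whole expression is therefore a unitary $\Omega_+$, independent of $\beta$, acting within $5R$ of $x_+$. Likewise $T_{0\alpha}T^\dagger$ is a unitary $\Omega_-$ acting within $5R$ of $x_-$. Thus

$$
T_{\alpha0}\simeq\Omega_+T,\qquad T_{\alpha\alpha}\simeq\Omega_+\Omega_-T .
$$

The supports are disjoint, so $\langle0|\Omega_+\Omega_-|0\rangle$ factorizes. Equation (A6) gives $|\langle0|\Omega_+|0\rangle|\ge1-2\delta-2\sqrt\delta-o(1)$. The function $\mathcal F(\alpha,s)=\langle0|T_{\alpha0}|0\rangle$ then obeys, uniformly,

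$$
|\mathcal F(\alpha,s)|\ge1-2\delta-4\sqrt\delta-o(1).
$$

If $\delta\le1/25$, then $\mathcal F$ has no zeros. It is continuous by dominated convergence and $2\pi$-periodic in $\alpha$, so its winding number in $\alpha$ cannot depend on $s$.

Now $\mathcal F(\alpha,0)=1$. The rotation $G(\alpha)$ multiplies $\phi$ by $e^{i\alpha}$ at the top of the circle and leaves it unchanged at the bottom. Therefore $\Theta_{\alpha0}=\alpha$ modulo $2\pi$, and $\mathcal F(\alpha,1)=e^{i\alpha}$. The two winding numbers differ, so $\delta>1/25$.

### 5. Vortex Energy

Call a radius $r\in[10R,20R]$ *good* if $|\phi|\ge2\mu$ on its circle and the winding is nonzero. By (a) and Sec. 4, each radius is good with probability at least $1/30$ for large $R$. With probability at least $1/60$, the good radii then make up at least $1/60$ of the interval, a set of measure $R/6$. With probability at least $1/70$, statement (b) holds as well.

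On this event we use the ball construction of Jerrard and Sandier [23]. The level set in (b) has finitely many components, so it can be covered by finitely many discs of total radius $2R^{19/20}$. We dilate each disc about its center by $e^s$, with $s$ increasing from zero. Whenever two discs meet, we replace them by a disc containing both, whose radius is the sum of theirs. We stop when the total radius is $R/20$.

At each stage the total diameter is less than $R/6$, so some good circle avoids all the discs. The region inside this circle and outside the discs is connected and misses the level set. Hence $|\phi|>t>\mu$ throughout it, and some enclosed disc has nonzero winding. On the boundary of that disc, of radius $\varrho$, the Schwarz inequality gives $\oint|\nabla\phi|^2\ge2\pi\mu^2/\varrho$.

During $ds$ this boundary sweeps an annulus of width $\varrho\,ds$, and the swept annuli are disjoint. Therefore

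$$
\int_{|x|\le20R}|\nabla\phi|^2d^2x\ \ge\ 2\pi\mu^2\Big(\frac{\ln R}{20}-\ln40\Big).
$$

Taking the expectation and using Eq. (A4),

$$
\frac{2\,\mathcal U}J+\frac C{R^2}\ \ge\ \frac1{70}\cdot\frac{2\pi n_0/36}{400\pi R^2}\Big(\frac{\ln R}{20}-\ln40\Big).
$$

Since $R/(v\tau_r)\to1$, this proves Eq. (11) with $C_0=10^{-8}$.

### 6. A Ramp That Attains the Bound

For the rotor at $U_f=0$, we have $H-E_0=J\sum_{\langle ij\rangle}|\sigma_i-\sigma_j|^2$. Any layer of disjoint, local, number-conserving unitaries is generated by Eq. (8) in a time $\pi/g$. We divide the lattice into cubes of even side $\Lambda$ and use $O(\Lambda)$ layers. In $|0\rangle$, the phases $\alpha_z$ at the cube corners $z$ are independent and uniform.

First we copy each $\alpha_z$ throughout its cube. Let $u_j$ be a unitary taking $|q_j=0\rangle$ to a narrow wave packet at $\theta_j=0$. The gate $e^{-i\theta_iq_j}u_je^{i\theta_iq_j}$ conserves $q_i+q_j$ and sets $\theta_j\approx\theta_i$. Copying along each axis in turn takes at most $d\Lambda$ layers.

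Next we group the sites into cells of $2^d$. The relative phase of two sites in a cell is now almost zero. Shifting it by multiples of a tiny angle stores an integer at negligible energy cost, so each cell has a register. Reversible operations on these registers, controlled by phase differences in adjacent cells, are measure-preserving maps that commute with global rotations. They are therefore allowed gates. In $O(\Lambda)$ layers we read the differences $\alpha_z-\alpha_{z'}$ at the cube faces, and pass to each cell those among its $2^d$ surrounding corners.

Finally, each cell $x$ rotates its phases to $\arg\psi(x)$, where $\psi$ is the multilinear interpolation of $A_ze^{i\alpha_z}$ for fixed amplitudes $A_z>0$. The rotation angle depends only on the stored differences. Narrower packets make all rounding errors arbitrarily small, without adding layers.

To estimate the energy, draw the $A_z$ independently so that the $A_ze^{i\alpha_z}$ are standard complex Gaussians. Then $\psi(x)$ is Gaussian, with variance between $2^{-d}$ and $1$. For adjacent cells, $\psi(x')=[1+O(1/\Lambda)]\psi(x)+\zeta$, where the coefficient is real and $\zeta$ is independent of $\psi(x)$, with variance $O(\Lambda^{-2})$. Since $|\psi|^2$ is exponentially distributed, the mean energy of a bond is at most

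$$
CJ\,\mathbb E\min\big(1,|\zeta/\psi|^2\big)\le CJ\,\frac{\ln\Lambda}{\Lambda^2}.
$$

Some choice of the $A_z$ does at least as well as this average. Taking $\Lambda$ proportional to $J\tau_r$ gives Eq. (12).

### 7. Heating by Light Scattering

Here $M$ is finite, and $\bar n$ and $d$ are arbitrary. Let $\mathcal U(s)$ be the final excess energy density if scattering is switched off at time $s$. Let $H_s$ and $K_s$ be the final Hamiltonian and kinetic energy, Heisenberg evolved from $\tau_r$ back to $s$ without scattering. Then

$$
N_s\frac{d\,\mathcal U(s)}{ds}=-\gamma\,\mathrm{Tr}\big[\rho(s)\,\mathcal LH_s\big].
$$

We expand $H_s$ and $K_s$ in nested commutators with the $h_Z$, in the interaction picture of the $V_i$. The on-site evolution commutes with $\mathcal L$, and $\mathcal LH=K$, so the zeroth-order terms of $\mathcal LH_s$ and $K_s$ agree.

At order $n$ the terms have total norm at most $N_s(J+U_f)[Cg(\tau_r-s)]^n$. Each acts on $O(n)$ sites, so $\mathcal L$ increases its norm by a factor of at most $Cn$. Hence there is a $t_0>0$ such that

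$$
\|\mathcal LH_s-K_s\|\le CN_s(J+U_f)\,g(\tau_r-s)\le\tfrac12N_s|e_0|\qquad\text{for }\tau_r-s\le t_0 .
$$

Since $D\ge0$, we have $-\langle K_s\rangle/N_s\ge|e_0|-\mathcal U(s)$. On this interval, therefore,

$$
\frac{d\,\mathcal U(s)}{ds}\ge\gamma\Big[\tfrac12|e_0|-\mathcal U(s)\Big].
$$

Integrating from $\tau_r-t_0$, where $\mathcal U(s)\ge\mathcal U_{\min}$, gives Eq. (14).
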